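# Aronson estimates and Markov chain approximations for nonsymmetric jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonsymmetric Markov chains whose jump rates are comparable to those of an arbitrary symmetric random walk with heat kernel $q$. The antisymmetric part of the rates may be the sum of a superposition of cycles and a singular drift. We prove that the bounds $c^{-1}q_{t/K}\le p_t\le c\,q_{Kt}$ hold for all such chains if and only if $q_t(0)$ is a doubling function of time. A Markov chain approximation, for which we prove a local limit theorem, gives the corresponding result for jump processes in $\mathbb R^d$. For stable Lévy measures we obtain an explicit two-sided estimate, valid for every nondegenerate symmetric spectral measure. This proves a conjecture of Kassmann, Kim and Kumagai.

## 1. Introduction

This article is concerned with the heat kernels $p_t(x,y)$ of Markov chains on a lattice, and of jump processes in $\mathbb R^d$, whose generators are
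$$Lu(x)=\sum_y (u(y)-u(x))\,C(x,y),\qquad C(x,y)\asymp\nu(y-x),\tag{1.1}$$
$$Lu(x)=\mathrm{p.v.}\int_{\mathbb R^d}(u(x+h)-u(x))\,\kappa(x,x+h)\,\nu(dh),\qquad \kappa\asymp1 .\tag{1.2}$$
Here $\nu$ is the jump measure of a symmetric random walk or Lévy process with heat kernel $q_t$. It may be singular and anisotropic, and its tails need not be regular. The coefficients $C$ and $\kappa$ need not be symmetric or continuous. Their antisymmetric parts are subject to assumption (K) below. We address two questions:

- (i) For which $\nu$ do all these operators satisfy the Aronson estimate
$$c^{-1}q_{t/K}(y-x)\le p_t(x,y)\le c\,q_{Kt}(y-x)\ ?\tag{1.3}$$
- (ii) Can every process (1.2) with such a $\nu$ be approximated by chains (1.1), with convergence of both the paths and the heat kernels?

Theorems 3.1 and 4.2 answer question (i). The estimate (1.3) holds if and only if
$$q_{t/2}(0)\le D\,q_t(0).\tag{1.4}$$
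The constants depend on $\nu$ only through $D$, and on the lattice they do not otherwise depend on the dimension. Question (ii) has a positive answer, see Theorems 4.1 and 4.2. For stable $\nu$, Theorem 4.3 removes the time change from (1.3) and determines $q_t$ up to constant factors.

Estimate (1.3) for diffusions is due to Aronson [Aro67]. Its lattice version was the basis of the Markov chain approximations of Stroock and Zheng [StZh97], see also [Del99]. Their program was extended to unbounded range in [BaKu08], to jump processes in [HuKa07], and to nonsymmetric chains composed of bounded cycles in [DeKu13].

For symmetric jump processes, two-sided bounds have been established one family at a time: stable-like kernels in [BaLe02], [ChKu03], mixed orders in [ChKu08], [BKKL19], and light tails in [CKK11]. The stability theorems for two-sided bounds in [GHH18], [CKW21] concern kernels comparable to a function of distance and volume. For singular $\nu$ the heat kernel is in general not of that form, and the Harnack inequality may fail.

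Kassmann, Kim and Kumagai [KKK22], completing work of Xu [Xu13], proved $p_t\asymp q_t$ when $\kappa$ is symmetric and $\nu$ is the stable measure on the coordinate axes. They conjectured the same for every nondegenerate symmetric stable $\nu$. Further special families are treated in [KiWa22], [Kan23]. To our knowledge the general conjecture was open. Even for $q_t$ itself, the sharp estimates known to us require conditions on the spectral measure, see [Wat07]. Doubling conditions related to (1.4) were used in [JKLS12] to study $q_t$.

Our starting point is the work of Weidner [Wei22], which proves weak convergence of nonsymmetric chains with singular drift. See [MSS18] for a different approach. The method of [Wei22] avoids off-diagonal heat kernel bounds, and its concrete approximation of jump processes is carried out for $\nu(dh)=|h|^{-d-\alpha}dh$. We obtain two-sided bounds and local limit theorems for every $\nu$ satisfying (1.4). On the lattice we treat drifts as in [Wei22] and cycles as in [DeKu13] simultaneously. In contrast to the averaged hypotheses of [Wei22], we require pointwise comparability with $\nu$. This is necessary for (1.3).

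Our strategy is to show that two nonlinear averages of a solution $u$ of $\partial_su=Lu$ satisfy differential inequalities for the *translation invariant* operator $L_\nu$. Up to terms of order zero,
$$z\mapsto \|q_t(\cdot-z)\,u_s\|_{\ell^r}\quad\text{is a subsolution,}\qquad z\mapsto\exp\sum_x\eta(x)\log u_s(z+x)\quad\text{is a supersolution,}$$
each for a multiple of $L_\nu$. Here $\eta$ is proportional to $q_t^2$. The maximum principle then compares $p$ with $q$, and no formula for $q$ is needed.

The weight $q_t$ is suitable because of an inequality of Regev and Stephens-Davidowitz [ReSt17], which Price [Pri17] transferred to heat kernels on abelian groups. We also use the logarithmic Sobolev method of Davies [Dav89] and a relative entropy form of Nash's argument [Nas58], [FaSt86].

### 1.1. Outline

Section 2 contains the assumptions and the properties of the reference walk. In Section 3 we prove the heat kernel estimates for Markov chains. Section 4 treats convergence, processes in $\mathbb R^d$ and stable measures.

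## 2. Preliminaries

In Sections 2 and 3 the state space is $\mathbb Z^d$. No distance is used, so the results hold on $n^{-1}\mathbb Z^d$ with the same constants.

Let $\nu:\mathbb Z^d\to[0,\infty)$ be symmetric, with $\nu(0)=0$ and $|\nu|=\sum_h\nu(h)<\infty$. We assume that its support generates $\mathbb Z^d$. Put
$$L_\nu u=\nu*u-|\nu|u,\qquad q_t=e^{-t|\nu|}\sum_{k\ge0}\frac{t^k}{k!}\nu^{*k},\qquad Q_tu=q_t*u,\qquad f_t=\frac{q_t}{q_t(0)} .$$
Then $0<f_t\le1$. Sums without subscript run over all ordered pairs $(x,y)$. Inside them we abbreviate $\nu=\nu(y-x)$, $w_x=w(x)$ and $\nabla w=w_y-w_x$. We write
$$\mathcal E(w)=\tfrac12\sum\nu\,(\nabla w)^2 .$$
Norms and scalar products refer to the counting measure.

Let $L$ be given by (1.1), and let $p_t(x,y)$ be the transition probabilities of the chain. The symbol $\mathcal L$ stands for either $L$ or its adjoint $L^*$. Thus
$$\mathcal Lu(x)=\sum_y\big(a(x,y)u_y-C(x,y)u_x\big),$$
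where $a(x,y)=C(x,y)$, respectively $a(x,y)=C(y,x)$. The functions $p_t(\cdot,y)$, respectively $p_t(y,\cdot)$, solve $\partial_tu=\mathcal Lu$.

Since $L_\nu$ is a bounded Markov generator, the usual comparison principle holds. If $M$ is bounded and $\partial_sM\le b_1(s)L_\nu M+b_2(s)M$, with $b_1\geq0$ and $b_2$ continuous, then
$$M_s\le e^{\int_0^s b_2}\,Q_{\int_0^sb_1}M_0.$$
The same is true with both inequalities reversed.

### 2.1. Main assumptions

Fix $T\in(0,\infty)$, $\Lambda,D,A\ge1$ and $\beta\ge0$.

**Assumption (Comp).** $\Lambda^{-1}\nu(y-x)\le C(x,y)\le\Lambda\nu(y-x)$ for all $x,y$.

**Assumption (Doub).** $q_{t/2}(0)\le Dq_t(0)$ for $0<t\le T$.

A cycle $\gamma$ is a closed oriented path through $|\gamma|$ distinct points, which need not be neighbors. Let $1_\gamma(x,y)$ be the indicator function of its set of oriented edges.

**Assumption (K).** The antisymmetric part $C_a(x,y)=\frac12(C(x,y)-C(y,x))$ has the form
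$$C_a(x,y)=\sum_\gamma\omega_\gamma\big(1_\gamma(x,y)-1_\gamma(y,x)\big)+B(x,y),$$
where $\omega_\gamma\ge0$ and $\sum_\gamma\omega_\gamma|\gamma|1_\gamma(x,y)\le A\nu(y-x)$. With $0/0=0$, the function $W(x)=\sum_yB(x,y)^2/\nu(y-x)$ satisfies
$$\langle W,w^2\rangle\le\varepsilon\,\mathcal E(w)+A\varepsilon^{-\beta}T^{-1}\|w\|_2^2\qquad\text{for all }w\in\ell^2,\ 0<\varepsilon\le1.\tag{2.1}$$

**Remark 2.1.** Symmetric conductances satisfy (K) trivially. The cycle part, as in [Mat06] and [DeKu13], can be of the same order as the symmetric part. The term $B$ is a drift. Inequality (2.1) is the form bound that is derived from the $L^\theta$ condition (K1) and the Sobolev inequality in [Wei22, Section 2.1].

In Sections 2 and 3, constants $c,c_1,\dots$ depend only on $\Lambda,D,A,\beta$. The value of $c$ may change from line to line.

### 2.2. The reference walk

The next lemma is due to [ReSt17] and [Pri17]. We recall its proof.

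**Lemma 2.2.** For all $t>0$ and $x,h\in\mathbb Z^d$,
$$f_t(x+h)f_t(x-h)\ge f_t(x)^2f_t(h)^2.\tag{2.2}$$

*Proof.* Let $\pi:\mathbb Z^m\to\mathbb Z^d$ be a homomorphism, let $V$ be a positive definite quadratic form, and set $F(x)=\sum_{\pi k=x}e^{-V(k)}$. The map $(k,l)\mapsto(k+l,k-l)$ is a bijection onto the pairs that are congruent modulo 2. By the parallelogram law,
$$F(x)F(h)=\sum_{e\in\{0,1\}^m}H_e(x+h)H_e(x-h),\qquad H_e(z)=\sum_{k\equiv e\ (2),\ \pi k=z}e^{-V(k)/2}.$$
In particular $\sum_eH_e(z)^2=F(z)F(0)$. The Cauchy–Schwarz inequality gives (2.2) for $F/F(0)$.

Functions of this form are closed under convolution, by taking direct sums. For large $k$ and $\nu(h)>0$ they include
$$\sum_{i\in\mathbb Z}\Big(\frac{t\nu(h)}k\Big)^{i^2}\delta_{ih}=\delta_0+\frac{t\nu(h)}k(\delta_h+\delta_{-h})+O_{\ell^1}(k^{-4}).$$
If $\nu$ has finite support, convolve one such function for each pair $\pm h$ in the support and take the $k$-th convolution power. The result tends to $e^{t|\nu|}q_t$ as $k\to\infty$. The general case follows by truncating $\nu$. ∎

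**Lemma 2.3.** For all $s,t>0$,
$$f_{t+s}(x+y)\ge f_t(x)f_s(y).\tag{2.3}$$
In particular $f_t$ is nondecreasing in $t$. Assume (Doub) and put $N=2\log D$. Then
$$-\partial_t\log q_t(0)=\sum_h\nu(h)(1-f_t(h))\le\frac N{t\wedge T},\tag{2.4}$$
$$\mathcal E(\sqrt{q_t})\le\frac N{t\wedge T},\qquad \mathcal E\big(q_t/\|q_t\|_2\big)\le\frac N{t\wedge T}.\tag{2.5}$$
Moreover, for $0<b\le b'$ and $t\le T$,
$$q_{bt}\le c(b,b',D)\,q_{b't}.\tag{2.6}$$

*Proof.* In $q_{t+s}(x+y)=\sum_zq_t(x+z)q_s(y-z)$, average the terms $z$ and $-z$. The arithmetic–geometric mean inequality and (2.2) give
$$q_{t+s}(x+y)\ge q_t(x)q_s(y)\sum_zf_t(z)f_s(z)=f_t(x)f_s(y)\,q_{t+s}(0).$$
This is (2.3).

The identity in (2.4) is the heat equation at $0$. The sum in (2.4) is nonincreasing in $t$, and its integral over $[t/2,t]$ is at most $\log D$ for $t\le T$. This proves (2.4). Estimate (2.6) follows from (2.4) and the monotonicity of $f_t$.

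By symmetry and (2.2),
$$\sum_z\sqrt{q_t(z)q_t(z+h)}\ge\sum_z\sqrt{q_t(z)}\,\big(q_t(z+h)q_t(z-h)\big)^{1/4}\ge\sqrt{f_t(h)}\ge f_t(h).$$
Also $\langle q_t,q_t(\cdot+h)\rangle/\|q_t\|_2^2=f_{2t}(h)\ge f_t(h)$. If $\|w\|_2=1$, then $\mathcal E(w)=\sum_h\nu(h)(1-\langle w,w(\cdot+h)\rangle)$. Hence (2.5) follows from (2.4). ∎

We have $\|Q_{\varepsilon/2}\|_{2\to\infty}^2=q_\varepsilon(0)$. By [Dav89, Theorem 2.2.3], this gives the logarithmic Sobolev inequality
$$\sum_xw_x^2\log w_x^2\le\varepsilon\,\mathcal E(w)+\log q_\varepsilon(0)\tag{2.7}$$
for all $\varepsilon>0$ and all $0\le w\in\ell^1$ with $\|w\|_2=1$. We also need a Poincaré inequality for the measure $q_\tau$. It is proved by the standard interpolation along the semigroup.

**Lemma 2.4.** Let $\tau>0$, $g\in\ell^1(q_\tau)$ and $\bar g=\langle q_\tau,g\rangle$. Then
$$\langle q_\tau,|g-\bar g|\rangle\le1+6\tau\sum\nu\,q_\tau(x)\min\big(|\nabla g|^2,|\nabla g|\big).$$

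*Proof.* By truncation we may assume that $g$ is bounded. The convex function $\Psi(b)=\sqrt{1+b^2}-1$ satisfies $\Psi(b)\le\min(b^2,|b|)\le3\Psi(b)$. Since $|\Psi'|\le1$ and $\Psi''\le1$,
$$\Psi(b_0+b)-\Psi(b_0)-\Psi'(b_0)b\le6\Psi(b).$$
Write $g_h=g(\cdot+h)-g$. By Jensen's inequality,
$$\frac d{ds}Q_s\big[\Psi(Q_{\tau-s}g-\bar g)\big](0)\le6\sum_h\nu(h)\,Q_s\big[\Psi(Q_{\tau-s}g_h)\big](0)\le6\sum_h\nu(h)\,Q_\tau[\Psi(g_h)](0).$$
Integrate over $[0,\tau]$ and use $|b|\le1+\Psi(b)$. ∎

### 2.3. The antisymmetric part

**Lemma 2.5.** Assume (Comp) and (K). Let $0\le w\in\ell^2$ and $m(x,y)=\min(w_x,w_y)^2$. Then
$$\Big|\sum C\,\nabla(w^2)\Big|\le c\,\mathcal E(w)^{1/2}\langle W,w^2\rangle^{1/2}.\tag{2.8}$$
If $g:\mathbb Z^d\to\mathbb R$ satisfies $\sum\nu\, m(\nabla g)^2<\infty$, then
$$\Big|\sum a\,m\,\nabla g\Big|\le c\,\big(\mathcal E(w)+\langle W,w^2\rangle\big)^{1/2}\Big(\sum\nu\,m\,(\nabla g)^2\Big)^{1/2}.\tag{2.9}$$

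*Proof.* All sums converge absolutely, and the symmetric part of $C$ contributes nothing. The contributions of $B$ are bounded by the Cauchy–Schwarz inequality. Gradients sum to zero along cycles, so (2.8) follows.

For (2.9), let $m_\gamma$ be the minimum of $w^2$ on the cycle $\gamma$. Every edge $e$ of $\gamma$ satisfies
$$0\le m(e)-m_\gamma\le2\sqrt{m(e)}\sum_{e'\in\gamma}|\nabla w(e')|.$$
Therefore
$$\Big|\sum_{e\in\gamma}m\nabla g\Big|=\Big|\sum_{e\in\gamma}(m-m_\gamma)\nabla g\Big|\le2|\gamma|\Big(\sum_{e\in\gamma}(\nabla w)^2\Big)^{1/2}\Big(\sum_{e\in\gamma}m(\nabla g)^2\Big)^{1/2}.$$
Multiply by $\omega_\gamma$, sum over $\gamma$, and use the Cauchy–Schwarz inequality and (K). ∎

## 3. Heat kernel estimates

This section is devoted to our main result on Markov chains.

**Theorem 3.1 (Aronson estimates).** Assume (Comp), (Doub) and (K). There are $c,K\ge1$, depending only on $\Lambda,D,A,\beta$, such that
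$$c^{-1}q_{t/K}(y-x)\le p_t(x,y)\le c\,q_{Kt}(y-x)\qquad\text{for all }x,y\in\mathbb Z^d,\ 0<t\le T.\tag{3.1}$$
Conversely, if (3.1) holds for the single chain $C(x,y)=2\nu(y-x)$, then (Doub) holds with $D=c$.

The converse is immediate, since it gives $q_{2t}(0)\ge c^{-1}q_{t/K}(0)\ge c^{-1}q_t(0)$. Dividing (3.1) by $t$ and letting $t\to0$ shows that (Comp) is necessary as well. The constants do not depend on $T$. So (3.1) holds for all $t>0$ if $B=0$ and (1.4) holds for all $t>0$.

We assume (Comp), (Doub) and (K) in the rest of this section.

### 3.1. Upper bound

The following lemma is the main step. Put $k=1+2\beta$.

**Lemma 3.2.** Let $t\le T$ and $r\ge2$, and let $u\ge0$ be bounded and not identically zero. Define $M(z)=\|f_t(\cdot-z)u\|_r$. Fix $z$ and put
$$\chi=f_t(\cdot-z),\qquad v=\chi u/M(z),\qquad w=v^{r/2}.$$
Then
$$\langle v^{r-1},\chi\,\mathcal Lu\rangle\le c_1r\,L_\nu M(z)+\Big(\frac{c\,r^k}t-\frac{\mathcal E(w)}{\Lambda r}\Big)M(z).$$

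*Proof.* By homogeneity assume $M(z)=1$. Then $\pi=w^2$ is a probability measure. Write $\mathcal E=\mathcal E(w)$, $\mathcal W=\langle W,w^2\rangle$, and
$$R(x,y)=\chi_x/\chi_y,\qquad \mu(x,y)=v_x^{r-1}v_y,\qquad m(x,y)=\min(w_x,w_y)^2.$$
The left-hand side equals $I+II$, where
$$I=\langle v^{r-1},\mathcal Lv\rangle,\qquad II=\sum a\,(R-1)\,\mu .$$

*Step 1: the term $I$.* Young's inequality gives
$$\mu\le\Big(1-\frac2r\Big)w_x^2+\frac2rw_xw_y=\Big(1-\frac1r\Big)w_x^2+\frac1rw_y^2-\frac1r(\nabla w)^2.$$
For both choices of $\mathcal L$ this yields $I\le-\frac1r\sum C(\nabla w)^2+|\sum C\,\nabla(w^2)|$. By (2.8),
$$I\le-\frac2{\Lambda r}\mathcal E+c\,\mathcal E^{1/2}\mathcal W^{1/2}.\tag{3.2}$$

*Step 2: second differences of $M$.* Fix $h$. Put $f=f_t(h)$, $R_h(y)=R(y-h,y)$ and $U=R_h+R_{-h}$. Define
$$\Theta(h)=M(z+h)+M(z-h)-2+3(1-f).$$
We have $M(z\pm h)=\|R_{\pm h}\|_{L^r(\pi)}$. By (2.2), $R_hR_{-h}\ge f^2$. Hence
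$$U\ge2f,\qquad\|U\|_{L^r(\pi)}-2f+(1-f)\le\Theta(h).\tag{3.3}$$
In particular $\Theta\ge0$. More precisely, $U-2f\ge(R_h-f)^2/R_h\ge(\sqrt{R_h}-\sqrt f)^2$. Since $(1-\sqrt f)^2\le1-f$, we obtain
$$E_\pi\big(\sqrt{R_h}-1\big)^2\le2E_\pi(U-2f)+2(1-f)\le2\Theta(h).\tag{3.4}$$

Next we estimate the contribution of large ratios. By (3.3),
$$E_\pi[U^r;U>4]\le2E_\pi[U^r-(2f)^r]\le2r\,\Theta(h)\,(2+\Theta(h))^{r-1}.$$
By (3.4) for $-h$, we have $\pi(R_{-h}<\frac14)\le\min(1,8\Theta(h))$. Since $R_{-h}(y-h)=1/R_h(y)$, Hölder's inequality gives
$$\sum_{y:\,R_h(y)>4}R_h(y)\,v_y\,v_{y-h}^{r-1}\le E_\pi[U^r;U>4]^{1/r}\ \pi\big(R_{-h}<\tfrac14\big)^{1-1/r}\le34\,\Theta(h).\tag{3.5}$$
Here we used $(2r)^{1/r}\le2$ and $(2+\Theta)\min(1,8\Theta)\le17\Theta$.

Put $S=\sum_h\nu(h)\Theta(h)$. By (2.4),
$$S\le2L_\nu M(z)+3N/t.\tag{3.6}$$
Summing (3.4) and (3.5) against $\nu(h)$, we get
$$\sum\nu\,w_y^2(R^{1/2}-1)^2=\sum\nu\,w_x^2(R^{-1/2}-1)^2\le2S,\qquad\sum\nu\,1_{\{R>4\}}R\mu\le34S.\tag{3.7}$$

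*Step 3: the term $II$.* We decompose
$$(R-1)\mu=(R-1)(\mu-m)+(R-1-\log R)\,m+m\log R .$$
Note that $0\le\mu-m\le|\nabla w|(w_x+w_y)$. The first summand is nonpositive if $R\le1$, and is at most $R\mu$ if $R>4$. For $1<R\le4$ it is at most
$$6|\nabla w|\big(w_y|R^{1/2}-1|+w_x|R^{-1/2}-1|\big).$$
By (3.7), its contribution to $II$ is at most $cS+c\,\mathcal E^{1/2}S^{1/2}$.

Both $R-1-\log R$ and $\log^2R$ lie between $0$ and $R+R^{-1}-2$. By (3.7),
$$\sum\nu\,m\,(R+R^{-1}-2)\le8S.$$
This bounds the contribution of the second summand by $cS$. It also allows us to apply (2.9), with $g=-\log\chi$, to the third. Altogether,
$$II\le cS+c\,S^{1/2}(\mathcal E+\mathcal W)^{1/2}.$$
Together with (3.2) and Young's inequality, this gives
$$I+II\le-\frac3{2\Lambda r}\mathcal E+c_2r(\mathcal W+S)$$
for some $c_2\ge1$. Apply (2.1) with $\varepsilon=(2c_2\Lambda r^2)^{-1}$, and then (3.6). ∎

**Proposition 3.3.** There is $c_3>0$ such that, for $t\le T$ and bounded $u_0\ge0$,
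$$e^{t\mathcal L}u_0(x)\le c\,q_t(0)^{1/2}\sum_zq_{c_3t}(z-x)\,\|f_t(\cdot-z)u_0\|_2 .\tag{3.8}$$

*Proof.* Assume $u_0\not\equiv0$ and put $u_s=e^{s\mathcal L}u_0$. For $0\le s<t$ define
$$r(s)=2(1-s/t)^{-1/(2k)},\qquad M_s(z)=\|f_t(\cdot-z)u_s\|_{r(s)}.$$
Since $f_t\in\ell^1$ and $\mathcal L$ is bounded on $\ell^\infty$, the function $M$ is bounded and we may differentiate termwise. In the notation of Lemma 3.2,
$$\partial_sM_s(z)=\langle v^{r-1},\chi\mathcal Lu_s\rangle+\frac{r'}{r^2}M_s(z)\sum_xw_x^2\log w_x^2 .$$
We apply Lemma 3.2, and (2.7) with $\varepsilon=r/(\Lambda r')=2k(t-s)/\Lambda$. The terms containing $\mathcal E(w)$ cancel. Since $\varepsilon\ge t\,(2/r)^{2k}/\Lambda$, estimate (2.4) gives $\log q_\varepsilon(0)\le\log q_t(0)+c\log r$. Thus
$$\partial_sM\le c_1r\,L_\nu M+\Big(\frac{c\,r^k}t+\frac{r'}{r^2}\big(\log q_t(0)+c\log r\big)\Big)M.$$
The coefficients do not depend on $z$. They satisfy
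$$\int_0^tc_1r\,ds=:c_3t,\qquad\int_0^tr^kds=2^{k+1}t,\qquad\int_0^t\frac{r'}{r^2}ds=\frac12,\qquad\int_0^t\frac{r'\log r}{r^2}ds\le1.$$
Now use the comparison principle and $u_s(x)\le M_s(x)$, and let $s\nearrow t$. ∎

*Proof of the upper bound in Theorem 3.1.* Let $g\ge0$ with $\|g\|_2=1$. Apply (3.8) with $\mathcal L=L^*$ and $u_0=g\,f_t(\cdot-z)$. By (2.3), $f_t(\cdot-z')f_t(\cdot-z)\le f_{2t}(z-z')$. Taking the supremum over $g$, we find
$$\|f_t(\cdot-z)\,p_t(\cdot,y)\|_2\le c\,q_t(0)^{1/2}\,(q_{c_3t}*f_{2t})(z-y).$$
Now apply (3.8) with $\mathcal L=L$ and $u_0=p_t(\cdot,y)$. This gives
$$p_{2t}(x,y)\le c\,\frac{q_t(0)}{q_{2t}(0)}\,q_{(2c_3+2)t}(y-x).$$
The quotient is at most $e^N$ by (2.4). ∎

By (2.6) we may increase $K$ at the expense of the other constant. For the next subsection we fix $K\ge2$ and $c_4\ge1$ such that
$$p_t(x,y)\le c_4\,q_{Kt}(y-x),\qquad t\le T.\tag{3.9}$$

### 3.2. Lower bound

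We begin with a nonsymmetric version of the Donsker–Varadhan inequality $\langle\phi,L_\nu u/u\rangle\ge-\mathcal E(\sqrt\phi)$, see [DoVa75].

**Lemma 3.4.** Let $\phi>0$ be a probability vector, let $u>0$ be bounded, and put $g=\log(u/\phi)$. Then
$$\Big\langle\phi,\frac{\mathcal Lu}u\Big\rangle\ge\frac1{8\Lambda}\sum\nu\,\phi_y(\nabla g)_+^2-c\Big(\mathcal E(\sqrt\phi)+\frac1T\Big).$$

*Proof.* Put $w=\sqrt\phi$, $m=\min(\phi_x,\phi_y)$, $\mathcal I=\mathcal E(w)+1/T$ and $\zeta=e^{\nabla g/2}-1$. By (2.1), $\langle W,w^2\rangle\le c\mathcal I$. The left-hand side equals
$$\sum a\,\phi_y(\zeta^2+2\zeta)+\sum(a\,\phi_y-C\,\phi_x).$$
The second sum vanishes for $L^*$. For $L$ it is at least $-c\mathcal I$, by (2.8).

Let $F=\sum\nu\,\phi_y\zeta^2$. If $F=\infty$, the first sum is $+\infty$ and we are done. Assume $F<\infty$. Since $2\zeta\ge\nabla g$, we have
$$2\phi_y\zeta\ge m\nabla g-4w_y|\nabla w||\zeta|,\qquad\sum\nu\,m(\nabla g)^2\le2\sum\nu\,\phi_y(\nabla g)_+^2\le8F.$$
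By (2.9) and the Cauchy–Schwarz inequality, the first sum is at least
$$F/\Lambda-cF^{1/2}\mathcal I^{1/2}\ge F/(2\Lambda)-c\mathcal I.$$
This proves the claim. ∎

The dual semigroup need not be Markovian. We therefore control its mass together with a relative entropy. Put $\vartheta=1/(2+2\beta)$.

**Proposition 3.5.** Let $u_s=p_s(y+\cdot,y)$ or $u_s=p_s(y,y+\cdot)$. There is $\sigma\in(0,1]$, depending only on $\Lambda,D,A,\beta$, such that
$$\big\langle q_{Ks},|\log(u_s/q_{Ks})|\big\rangle\le c\qquad\text{for }s\le\sigma T,\tag{3.10}$$
$$\big|\,\|u_s\|_1-1\big|\le c\,(s/T)^\vartheta\qquad\text{for }s\le T.\tag{3.11}$$

*Proof.* The assumptions are invariant under translations, so let $y=0$. Put $\phi=q_{Ks}$, $g=\log(u_s/\phi)$, and
$$H(s)=-\langle\phi,g\rangle,\qquad J(s)=\sum\nu\,\phi_x\min\big(|\nabla g|^2,|\nabla g|\big).$$
By (3.9), $g\le\log c_4$. Hence $H\ge-\log c_4$ and $|g|\le\log c_4+\phi/u_s$.

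*Step 1: integrability.* The exponential series and the Cauchy–Schwarz inequality give
$$u_s\ge e^{-\Lambda|\nu|s}q_{s/\Lambda},\qquad q_b+b\,\nu*q_b\le e^{b|\nu|}q_{2b},\qquad\sum_x\frac{q_b(x)^2}{q_{b'}(x)}\le e^{|\nu|(b-b')^2/b'}.$$
Thus $\langle\phi+\nu*\phi,|g|\rangle$ is locally bounded in $s\in(0,T]$. Also $H(s)\le\log\sum_x\phi_x^2/u_s(x)$, so that $\limsup_{s\to0}H(s)\le0$.

We have $\partial_s(\phi g)=\phi\,\mathcal Lu_s/u_s+K(g-1)L_\nu\phi$, and the first term is at least $-\Lambda|\nu|\phi$. By the theorems of Fubini and Tonelli, $H$ is locally absolutely continuous, and almost everywhere
$$-H'=\Big\langle\phi,\frac{\mathcal Lu_s}{u_s}\Big\rangle+K\sum\nu\,(\phi_x-\phi_y)(\nabla g)_+ .$$

*Step 2: the entropy inequality.* Young's inequality gives
$$K(\phi_y-\phi_x)_+(\nabla g)_+\le\frac1{16\Lambda}\phi_y(\nabla g)_+^2+c\,(\nabla\sqrt\phi)^2.$$
By Lemma 3.4 and (2.5),
$$-H'\ge\sum\nu\Big[\frac{\phi_y(\nabla g)_+^2}{16\Lambda}+K(\phi_x-\phi_y)_+(\nabla g)_+\Big]-\frac cs\ge\frac{J}{32\Lambda}-\frac cs.\tag{3.12}$$

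Let $s_*\le T$ be maximal such that $\|u_s\|_1\ge\frac12$ on $[0,s_*]$. For $s\le s_*$ we have $\langle\phi,e^g\rangle\ge\frac12$ and $e^g\le c_4$. So the set $\{g\ge-\log4\}$ has $\phi$-measure at least $1/(4c_4)$. Lemma 2.4 yields
$$H(s)-\log4\le4c_4\big(1+6KsJ(s)\big).$$
In view of (3.12), there is $c_5>0$ such that $H'<0$ almost everywhere on $\{s\le s_*:H(s)>c_5\}$. Since $\limsup_{s\to0}H\le0$, we conclude that $H\le c_5$ on $(0,s_*]$. This gives (3.10) for $s\le s_*$. Integrating (3.12), we also get
$$\int_{s/2}^sJ\le c\qquad\text{for }s\le s_*.\tag{3.13}$$

*Step 3: the mass.* If $\mathcal L=L^*$, then $\|u_s\|_1=1$ and we are done. If $\mathcal L=L$, then by (2.8)
$$\Big|\frac d{ds}\|u_s\|_1\Big|\le c\,\mathcal E(\sqrt{u_s})^{1/2}\langle W,u_s\rangle^{1/2}.$$
Since $\sqrt{u_s}=\sqrt\phi\,e^{g/2}$ and $g\le\log c_4$, we have
$$|\nabla\sqrt{u_s}|\le c|\nabla\sqrt\phi|+c\sqrt{\phi_x}\min(1,|\nabla g|).$$
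Thus $\mathcal E(\sqrt{u_s})\le c(J+1/s)$. By (3.9), (2.5) and (2.1) with $\varepsilon=(s/T)^{2\vartheta}$, we have $\langle W,u_s\rangle\le c(s/T)^{2\vartheta}/s$. Consequently,
$$\Big|\frac d{ds}\|u_s\|_1\Big|\le c\,(s/T)^\vartheta\,(J+1/s).$$
Summing (3.13) over dyadic intervals proves (3.11) for $s\le s_*$. This forces $s_*\ge\sigma T$. For $\sigma T\le s\le T$, estimate (3.11) follows from (3.9). ∎

*Proof of the lower bound in Theorem 3.1.* Fix $t\le\sigma T$. Put $\lambda=1/(2\Lambda)$ and $\eta=q_t^2/q_{2t}(0)$. Then $\eta$ is a probability vector, $\eta\le e^Nq_tf_t$, and $\mathcal E(\sqrt\eta)\le N/t$. For bounded $u>0$ define the geometric mean
$$Gu(x)=\exp\sum_z\eta(z)\log u(x+z).$$

*Step 1: a bound near the diagonal.* Let $\delta=e^{-N}/2$ and $E=\{f_{\lambda t}\ge\delta\}$. This is a symmetric set containing $0$. Since $\langle q_{\lambda t},f_{\lambda t}\rangle=q_{2\lambda t}(0)/q_{\lambda t}(0)\ge2\delta$, we have $q_{\lambda t}(E)\ge\delta$. Therefore $q_t(0)\,\#E\ge c^{-1}$.

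Let $x\in E$. By (2.3) and (2.6),
$$e^{-N}\eta(z)\le q_t(z)\le\delta^{-1}q_t(0)f_{2t}(x+z)\le c\,q_{Kt}(x+z).$$
Let $u_t$ be either function from Proposition 3.5. Using (3.10) and $\langle\eta,\log(1/f_t)\rangle\le\langle\eta,1/f_t\rangle\le e^N$, we obtain
$$\log Gu_t(x)\ge\sum_z\eta(z)\log q_{Kt}(x+z)-c\ge\langle\eta,\log q_t\rangle-c\ge\log q_t(0)-c.\tag{3.14}$$

*Step 2: the geometric mean is a supersolution.* Let $\varepsilon>0$ and $u_s=p_s(\cdot,y)+\varepsilon$. Write $L=\lambda L_\nu+L'$. The conductances $C-\lambda\nu$ of $L'$ satisfy (K), and (Comp) with $2\Lambda$. Apply Lemma 3.4 to $L'$ with $\phi=\eta(\cdot-x)$, and then Jensen's inequality in $z$:
$$\partial_s\log Gu_s(x)\ge\lambda\sum_h\nu(h)\sum_z\eta(z)\Big(\frac{u_s(x+z+h)}{u_s(x+z)}-1\Big)-\frac ct\ge\lambda\frac{L_\nu Gu_s(x)}{Gu_s(x)}-\frac ct.$$
We use the comparison principle on $[t,2t]$ and let $\varepsilon\to0$. By (3.14),
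$$G[p_{2t}(\cdot,y)](x)\ge c^{-1}q_t(0)\sum_{z\in E}q_{\lambda t}(x-y-z)\ge c^{-1}q_{\lambda t}(x-y).$$
In the last step we averaged the terms $z$ and $-z$ and applied (2.2).

*Step 3: conclusion.* By Jensen's inequality, and (3.14) at the point $0\in E$,
$$p_{3t}(x,y)\ge\sum_z\frac{\eta(z)}{\|\eta\|_\infty}\,p_t(x,x+z)\,p_{2t}(x+z,y)\ge\frac{G[p_t(x,\cdot)](x)\ G[p_{2t}(\cdot,y)](x)}{e^Nq_t(0)}\ge c^{-1}q_{\lambda t}(x-y).$$
Thus $p_t(x,y)\ge c^{-1}q_{t/(6\Lambda)}(y-x)$ for $t\le3\sigma T$. A bounded number of applications of the Chapman–Kolmogorov equation extends this to $t\le T$. By (2.6), both bounds hold with a common $K$. ∎

### 3.3. Regularity

From now on $K$ is the constant in (3.1). As in [Nas58], two-sided bounds imply a modulus of continuity.

**Corollary 3.6.** For every $\varepsilon>0$ there is $\delta\in(0,1)$, depending only on $\varepsilon,\Lambda,D,A,\beta$, with the following property. If $t\le T$, $\|u_0\|_\infty\le1$ and $f_{\delta t/K}(x-x')\ge\frac12$, then
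$$|e^{t\mathcal L}u_0(x)-e^{t\mathcal L}u_0(x')|\le\varepsilon.$$

*Proof.* Put $u_\tau=e^{\tau\mathcal L}u_0$, so that $|u_\tau|\le c$ for $\tau\le T$. Define
$$o(\tau,s)=\sup\big\{|u_\tau(x)-u_\tau(x')|:f_{s/K}(x-x')\ge\tfrac12\big\}.$$
Let $s\le S\le T$ and $\tau+s\le T$, and suppose $f_{s/K}(x-x')\ge\frac12$. Normalize the rows $x$ and $x'$ of $e^{s\mathcal L}$ to probability vectors. By (3.1), their common mass is at least
$$c^{-1}\sum_z\min\big(q_{s/K}(z-x),q_{s/K}(z-x')\big)\ge c^{-1}\frac{q_{2s/K}(x-x')}{q_{s/K}(0)}\ge c_6>0.$$
So they have a coupling $(Y,Y')$ with $P(Y=Y')\ge c_6$.

The function $\varrho=(1-f_{S/K})^{1/2}$ is subadditive, because $f_{S/K}$ is positive definite. By (3.1) and (2.4),
$$E\varrho(Y-x)^2\le c\Big(1-\frac{q_{S/K+Ks}(0)}{q_{S/K}(0)}\Big)\le c\,\frac sS,$$
and likewise for $Y'-x'$. Restricting to $\{Y=Y'\}$ shows that $\varrho(x-x')^2\le cs/S$. Hence $E\varrho(Y-Y')^2\le cs/S$. With Markov's inequality and (3.11), we obtain
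$$o(\tau+s,s)\le(1-c_6)\,o(\tau,S)+c\,(s/S)^\vartheta.$$
Iterating $j$ times with $S/s=b\ge2$ gives $o(t,b^{-j}t)\le c(1-c_6)^j+c\,b^{-\vartheta}$. Choose $j$ and $b$ large, and put $\delta=b^{-j}$. ∎

## 4. Convergence

For $x\in n^{-1}\mathbb Z^d$ let $\square_x=x+[-\frac1{2n},\frac1{2n})^d$, and write $[z]_n=x$ for $z\in\square_x$. Let $X^{(n)}$ be the chain on $n^{-1}\mathbb Z^d$ with conductances $C^{(n)}$, which include the time scaling. Let $\nu_n$ be its reference measure. We set
$$\bar p^{(n)}_t(x,y)=n^dp^{(n)}_t([x]_n,[y]_n),\qquad\bar q^{(n)}_t(x)=n^dq^{(n)}_t([x]_n).$$
In this section, $q_t$ denotes the continuous density of a symmetric Lévy process $Z$ in $\mathbb R^d$.

**Theorem 4.1 (compactness).** Let $(C^{(n)},\nu_n)$ satisfy (Comp), (Doub) and (K) with constants independent of $n$. Assume that $\bar q_t^{(n)}\to q_t$ uniformly for every $t>0$. Then every subsequence has a further subsequence along which the following hold.

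- (i) $\bar p^{(n)}$ converges locally uniformly on $(0,\infty)\times\mathbb R^d\times\mathbb R^d$ to a continuous function $p$, which satisfies (1.3) for $t\le T$.
- (ii) $p$ is the transition density of a conservative Feller process $X$, which is also strong Feller.
- (iii) If $x_n\to x$, the laws of $X^{(n)}$ started at $x_n$ converge weakly in $D([0,\infty);\mathbb R^d)$ to the law of $X$ started at $x$.

*Proof.* By (2.4), the assumptions also hold for every larger $T$, with other constants. So we may use Theorem 3.1 on any bounded time interval.

By Scheffé's lemma, $\bar q_t^{(n)}\to q_t$ in $L^1$. The upper bound and Lévy's maximal inequality for the symmetric reference walks give
$$\limsup_{n\to\infty}\ \sup_x\ \sup_{s\le s_0}P^x\big(|X_s^{(n)}-x|>\varepsilon\big)\le2c\,P(|Z_{Ks_0}|>\varepsilon).\tag{4.1}$$
The right-hand side tends to $0$ with $s_0$.

The functions $\bar p_t^{(n)}$ are uniformly bounded for $t$ in compact subsets of $(0,\infty)$. For each $s>0$ there is a neighborhood of the origin on which $f_s^{(n)}\ge\frac12$ for all large $n$. Apply Corollary 3.6 to $L^{(n)}$ and to its adjoint, with $\bar p^{(n)}_{t/2}$ as initial datum. This shows that $\bar p^{(n)}$ is asymptotically equicontinuous in $x$ and $y$. By (4.1) and the Chapman–Kolmogorov equation, the same holds in $t$. The Arzelà–Ascoli theorem gives (i).

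The majorants $c\,\bar q^{(n)}_{Kt}$ converge in $L^1$, so $\bar p^{(n)}_t(x_n,\cdot)\to p_t(x,\cdot)$ in $L^1$. Hence $p_t(x,\cdot)$ is a probability density and the Chapman–Kolmogorov equation holds. Continuity of $p$ and the upper bound give both Feller properties. This proves (ii).

The finite dimensional distributions converge by Scheffé's lemma. Tightness follows from (4.1), the strong Markov property and Aldous's criterion [Ald78]. ∎

### 4.1. Approximation of nonlocal forms

Let $\nu$ be a symmetric Lévy measure on $\mathbb R^d$, with exponent $\psi(\xi)=\int(1-\cos\xi\cdot h)\,\nu(dh)$. We assume that
$$q_t(0)=(2\pi)^{-d}\int e^{-t\psi}\,d\xi<\infty\qquad\text{for all }t>0.$$
Write $\nabla_hu=u(\cdot+h)-u$ and
$$\mathcal E^\nu(u)=\frac12\iint(\nabla_hu)^2\,\nu(dh)\,dz,\qquad\mathcal F=\{u\in L^2(\mathbb R^d):\mathcal E^\nu(u)<\infty\}.$$
The space $C_c^\infty(\mathbb R^d)$ is dense in $\mathcal F$, see [FOT11, Example 1.4.1].

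Let $\kappa:\mathbb R^d\times\mathbb R^d\to[\Lambda^{-1},\Lambda]$ be Borel measurable, with symmetric part $\kappa_s$ and antisymmetric part $\kappa_a$. In $\mathbb R^d$ we use assumption (K) without cycles. That is, we assume that $W(z)=\int\kappa_a(z,z+h)^2\,\nu(dh)$ satisfies
$$\int Wu^2\le\varepsilon\,\mathcal E^\nu(u)+A\varepsilon^{-\beta}T^{-1}\|u\|_2^2\qquad\text{for all }u\in\mathcal F,\ 0<\varepsilon\le1.\tag{4.2}$$
The form associated with (1.2) is
$$\mathcal E^\kappa(u,v)=\iint\Big(\frac12\kappa_s(z,z+h)\,\nabla_hu\,\nabla_hv-\kappa_a(z,z+h)\,v\,\nabla_hu\Big)\,\nu(dh)\,dz .$$
By (4.2), the form $\mathcal E^\kappa+\lambda\langle\cdot,\cdot\rangle$ is bounded and coercive on $\mathcal F$ for large $\lambda$. It therefore generates a semigroup on $L^2(\mathbb R^d)$.

Put $\varepsilon_n=\int\min(|h|^2,n^{-2})\,\nu(dh)$, and note that $\varepsilon_n\to0$. For $x\ne y$ in $n^{-1}\mathbb Z^d$ define
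$$C^{(n)}(x,y)=n^d\int_{\square_x}\int_{|h|>1/n}1_{\square_y}(z+h)\,\kappa(z,z+h)\,\nu(dh)\,dz+\varepsilon_nn^21_{\{|x-y|=1/n\}}.\tag{4.3}$$

**Theorem 4.2 (Aronson estimates and local limit theorem).** Assume (4.2), and assume (1.4) for $t\le T$. Then the semigroup of $(\mathcal E^\kappa,\mathcal F)$ has a jointly continuous kernel $p$. It satisfies (1.3) for all $x,y\in\mathbb R^d$ and $t\le T$, with $c,K$ depending only on $d,\Lambda,D,A,\beta$. For the chains (4.3), statements (i)–(iii) of Theorem 4.1 hold along the full sequence, with this limit $p$.

Conversely, (1.3) for $\kappa\equiv2$ implies (1.4).

*Proof.* The converse is proved as in Theorem 3.1. For the direct statement, define $\nu_n(y-x)$ by (4.3) with $\kappa\equiv1$. The measure $\nu(dh)\,dz$ is invariant under $(z,h)\mapsto(z+h,-h)$, so $\nu_n$ is symmetric. Clearly (Comp) holds. We verify the other hypotheses of Theorem 4.1 and then identify the limit.

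*Step 1: the reference walks.* Write the exponent of $\nu_n$ as $\psi_n=\psi_n^1+\psi_n^2$, according to the two terms in (4.3). On $\mathbb T_n=[-\pi n,\pi n]^d$ we have $\psi_n^2\asymp\varepsilon_n|\xi|^2$. Moreover,
$$\psi_n^1(\xi)=n^d\int_{\square_0}\int_{|h|>1/n}2\sin^2\big(\xi\cdot[z+h]_n/2\big)\,\nu(dh)\,dz.$$
Here $|[z+h]_n-h|\le\sqrt d/n$. Minkowski's inequality gives $|\sqrt{\psi_n^1}-\sqrt\psi|\le c\sqrt{\varepsilon_n}\,|\xi|$. Therefore $\psi_n\to\psi$ pointwise, and
$$2b\,(\psi+\varepsilon_n|\xi|^2)\le\psi_n\le b'(\psi+\varepsilon_n|\xi|^2)\qquad\text{on }\mathbb T_n,\tag{4.4}$$
where $0<b<b'$ depend only on $d$. Fourier inversion and dominated convergence show that $\bar q_t^{(n)}\to q_t$ uniformly.

In particular, by Lemma 2.3, $q_t/q_t(0)$ is nondecreasing in $t$. Together with (1.4) and the convexity of $\log q_t(0)$, this gives $q_{bt}\le c\,q_{b't}$ for $t\le T$.

*Step 2: assumption (Doub).* Let $t\le T$ and $R=(t\varepsilon_n+n^{-2})^{-1/2}$, so that $R\le n$. The function $\Delta(\xi)=\prod_i(1-|\xi_i|)_+^2$ has Fourier transform
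$$\prod_i\frac{4(x_i-\sin x_i)}{x_i^3}\ge c^{-1}\prod_i(1+x_i^2)^{-1}.$$
Up to a constant, this dominates the Fourier transform of $e^{-b|\xi|^2}$. By (4.4), Parseval's identity and Step 1,
$$\int_{\mathbb T_n}e^{-t\psi_n/2}\le c\int_{\mathbb R^d}e^{-bt\psi}e^{-b|\xi|^2/R^2}\le c\int_{\mathbb R^d}e^{-b't\psi}\Delta(\xi/R)\le c\int_{\mathbb T_n}e^{-t\psi_n}.$$
This is (Doub), uniformly in $n$.

*Step 3: assumption (K).* Take $B=C_a^{(n)}$. By the Cauchy–Schwarz inequality, the corresponding function $W_n$ satisfies $W_n(x)\le n^d\int_{\square_x}W$.

It suffices to check (2.1) for $w\ge0$. Put $\bar w=w([\cdot]_n)$, and let $\tilde w=\bar w*(n^d1_{\square_0})$ be the multilinear interpolation of $w$. Then $\tilde w\ge2^{-d}\bar w$ and $\|\tilde w\|_2\le\|\bar w\|_2$. Treating small and large jumps separately and using Jensen's inequality, we find
$$\mathcal E^\nu(\tilde w)\le\frac{\varepsilon_n}2\|\nabla\tilde w\|_2^2+\frac12\iint_{|h|>1/n}(\nabla_h\bar w)^2\,\nu(dh)\,dz\le n^{-d}\mathcal E^{\nu_n}(w),$$
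where $\mathcal E^{\nu_n}$ is the lattice energy of Section 2. Applying (4.2) to $\tilde w$ gives (2.1), with $4^{d(1+\beta)}A$ in place of $A$.

*Step 4: identification of the limit.* Let $0\le g\in C_c(\mathbb R^d)$ and $u_n=(\lambda-L^{(n)})^{-1}g$. By (2.8) and (2.1), there is $\lambda_0$ independent of $n$ such that
$$-\langle L^{(n)}u_n,u_n\rangle\ge\frac1{2\Lambda}\mathcal E^{\nu_n}(u_n)-\lambda_0\|u_n\|_2^2.$$
For $\lambda>\lambda_0$, it follows that $\|\bar u_n\|_2$ and $n^{-d}\mathcal E^{\nu_n}(u_n)$ are bounded.

Along a subsequence, $\bar u_n\to u$ weakly in $L^2$. The functions $1_{\{|h|>1/n\}}\nabla_h\bar u_n$ are bounded in $L^2(\nu(dh)\,dz)$, and they converge weakly to $\nabla_hu$ on every set $\{|h|>\delta\}$. Thus $u\in\mathcal F$, and the weak convergence holds on the whole space.

Let $\varphi\in C_c^\infty(\mathbb R^d)$ and $\bar\varphi_n=\varphi([\cdot]_n)$. We have $\nu(|h|>1/n)\,\|\bar\varphi_n-\varphi\|_2^2=O(\varepsilon_n)$ and $W\in L^1_{\rm loc}$. Hence
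$$1_{\{|h|>1/n\}}\nabla_h\bar\varphi_n\to\nabla_h\varphi,\qquad\kappa_a\bar\varphi_n\to\kappa_a\varphi\qquad\text{strongly in }L^2(\nu(dh)\,dz).$$
The first term of (4.3) contributes to $-n^{-d}\langle L^{(n)}u_n,\varphi\rangle$ exactly the part $|h|>1/n$ of the integral defining $\mathcal E^\kappa(\bar u_n,\bar\varphi_n)$. The second term contributes $O(\sqrt{\varepsilon_n})$, by the Cauchy–Schwarz inequality. In the limit,
$$\mathcal E^\kappa(u,\varphi)+\lambda\langle u,\varphi\rangle=\langle g,\varphi\rangle .$$
So for large $\lambda$ the resolvents converge weakly to that of $\mathcal E^\kappa$. By uniqueness of the Laplace transform, every limit $p$ in Theorem 4.1 is a continuous kernel of the semigroup of $\mathcal E^\kappa$. Hence the limit is unique and the full sequence converges. ∎

### 4.2. Stable measures

Let $\alpha\in(0,2)$, and let $\mu$ be a finite symmetric measure on $S^{d-1}$ that is not supported in a proper subspace. In polar coordinates $h=r\theta$, define
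$$\nu(dh)=r^{-1-\alpha}\,dr\,\mu(d\theta),\qquad\rho(dh)=\min(1,r^{-1-\alpha})\,dr\,\mu(d\theta).$$
The measure $\rho$ is finite. Constants may now also depend on $d,\alpha,\mu$.

**Theorem 4.3 (stable-like processes).** Let $\Lambda^{-1}\le\kappa\le\Lambda$ satisfy (4.2). Then, for all $x,y\in\mathbb R^d$ and $t\le T$,
$$p_t(x,y)\asymp q_t(y-x)\asymp t^{-d/\alpha}\,\rho^{*d}\Big(B\big(t^{-1/\alpha}(y-x),1\big)\Big).$$
If $\kappa$ is symmetric, this holds for all $t>0$.

For symmetric $\kappa$, the first comparison is the conjecture of [KKK22]. The second says that $d$ large jumps account for the heat kernel up to a constant factor. It rests on the following lemma, whose proof imitates that of Carathéodory's theorem on convex cones.

**Lemma 4.4.** As measures, $\rho^{*(d+1)}\le c\,\rho^{*d}$.

*Proof.* Let $j(r)=\min(1,r^{-1-\alpha})$. Then $j(r)\le2^{1+\alpha}j(r')$ whenever $0\le r'\le2r$.

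Fix $\theta_0,\dots,\theta_d\in S^{d-1}$ and a nontrivial relation $\sum_ib_i\theta_i=0$. For each $l$ with $b_l\neq0$, let $\Omega_l\subset(0,\infty)^{d+1}$ be the set on which $|b_i|/r_i$ is largest at $i=l$. These sets cover $(0,\infty)^{d+1}$. On $\Omega_l$,
$$\sum_ir_i\theta_i=\sum_{i\ne l}r_i'\theta_i,\qquad r_i'=r_i-r_lb_i/b_l\in[0,2r_i].$$
For fixed $r_l$, the substitution $r_i\mapsto r_i'$ is a translation. So for every Borel function $F\ge0$,
$$\int F\Big(\sum_ir_i\theta_i\Big)\prod_ij(r_i)\,dr_i\le2^{d(1+\alpha)}\|j\|_1\sum_{l=0}^d\int F\Big(\sum_{i\ne l}r_i\theta_i\Big)\prod_{i\ne l}j(r_i)\,dr_i.$$
This inequality no longer involves the $b_i$. Integrate it with respect to $\mu^{\otimes(d+1)}$. ∎

*Proof of Theorem 4.3.* Put $\Phi_\delta=\rho^{*d}*1_{B(0,\delta)}$ and $\Phi=\Phi_1$. The support of $\rho$ contains $d$ linearly independent lines, so $\rho^{*d}$ has full support. Thus $\Phi_\delta$ is positive. It is also lower semicontinuous, so $1_{B(0,\delta')}\le c(\delta,\delta')\Phi_\delta$ for all $\delta,\delta'>0$.

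Convolving with $\rho^{*d}$ and using Lemma 4.4, we see that all $\Phi_\delta$ are comparable. In particular, $\Phi(x+z)\le\Phi_2(x)\le c\,\Phi(x)$ for $|z|\le1$. By iteration, $\Phi(x)\ge c^{-1}e^{-c_0|x|}$ for some $c_0>0$.

Fix $s>0$. Let $Z^0$ be the symmetric Lévy process with jump measure $\nu-\rho$. Its exponent is at least $\psi-2|\rho|$, so it has bounded continuous densities $q_s^0$ with $q^0_s(0)>0$. Its jumps are bounded, so it has all exponential moments. For some $\delta>0$, and with constants depending on $s$,
$$c^{-1}1_{B(0,\delta)}(x)\le q_s^0(x)\le2\|q^0_{s/2}\|_\infty\,P\big(|Z^0_{s/2}|\ge|x|/2\big)\le c\,e^{-c_0|x|}\le c\,\Phi(x).$$
Now use the expansion
$$q_s=e^{-s|\rho|}\sum_{k\ge0}\frac{s^k}{k!}\,\rho^{*k}*q_s^0.$$
The term $k=d$ gives $q_s\ge c^{-1}\Phi$. By Lemma 4.4, $\rho^{*k}*\Phi\le c^k\Phi$, and so $q_s\le c\,\Phi$.

Thus $q_s\asymp\Phi$ for each $s\in\{1/K,1,K\}$. Scaling gives $q_{st}(x)=t^{-d/\alpha}q_s(t^{-1/\alpha}x)$, and also (1.4) for all $t$ with $D=2^{d/\alpha}$. The claim follows from Theorem 4.2. If $\kappa$ is symmetric, then $T$ is arbitrary. ∎

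We close with examples of admissible drifts and reference measures.

**Example 4.5.** Suppose $\psi\asymp|\xi|^\alpha$ and $W\in L^\theta(\mathbb R^d)$ for some $\theta>\max(1,d/\alpha)$. The Hölder and Gagliardo–Nirenberg inequalities give
$$\int Wu^2\le c\,\|W\|_\theta\,\mathcal E^\nu(u)^{d/(\alpha\theta)}\,\|u\|_2^{2-2d/(\alpha\theta)}.$$
So (4.2) holds for every finite $T$, with $\beta=d/(\alpha\theta-d)$. Thus Theorems 4.2 and 4.3 cover nonlocal drifts with the integrability assumed in [Wei22].

**Example 4.6.** Let $V(s)$ be the Lebesgue measure of $\{\psi\le s\}$. Then $q_t(0)=(2\pi)^{-d}\int_0^\infty V(s/t)e^{-s}\,ds$, so (1.4) holds whenever $V$ is finite and doubling. This includes every symmetric Lévy measure with
$$\psi\asymp\sum_i|\xi_i|^{\alpha_i}\qquad\text{or}\qquad\psi\asymp\min(|\xi|^\alpha,|\xi|^2).$$
Among these are purely atomic measures, and the exponentially tempered or truncated versions of all measures in Section 4.2.

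**Example 4.7.** Let $\nu$ be any irreducible symmetric jump measure on $\mathbb Z^d$ with finite second moment. Then $q_t(0)\asymp(1+t)^{-d/2}$, so (Doub) holds for every $T$ with the same $D$. The walks $\nu_n(h)=n^2\nu(nh)$ satisfy the classical local limit theorem. Hence Theorems 3.1 and 4.1 apply to diffusively scaled chains of unbounded range whose antisymmetric part contains both cycles and a singular drift.

## References

- [Ald78] D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978).
- [Aro67] D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, *Bull. Amer. Math. Soc.* 73 (1967).
- [BKKL19] J. Bae, J. Kang, P. Kim, J. Lee, Heat kernel estimates for symmetric jump processes with mixed polynomial growths, *Ann. Probab.* 47 (2019).
- [BaKu08] R. F. Bass, T. Kumagai, Symmetric Markov chains on $\mathbb Z^d$ with unbounded range, *Trans. Amer. Math. Soc.* 360 (2008).
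- [BaLe02] R. F. Bass, D. A. Levin, Transition probabilities for symmetric jump processes, *Trans. Amer. Math. Soc.* 354 (2002).
- [CKK11] Z.-Q. Chen, P. Kim, T. Kumagai, Global heat kernel estimates for symmetric jump processes, *Trans. Amer. Math. Soc.* 363 (2011).
- [ChKu03] Z.-Q. Chen, T. Kumagai, Heat kernel estimates for stable-like processes on $d$-sets, *Stochastic Process. Appl.* 108 (2003).
- [ChKu08] Z.-Q. Chen, T. Kumagai, Heat kernel estimates for jump processes of mixed types on metric measure spaces, *Probab. Theory Related Fields* 140 (2008).
- [CKW21] Z.-Q. Chen, T. Kumagai, J. Wang, Stability of heat kernel estimates for symmetric non-local Dirichlet forms, *Mem. Amer. Math. Soc.* 271 (2021).
- [Dav89] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
- [Del99] T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, *Rev. Mat. Iberoam.* 15 (1999).
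- [DeKu13] J.-D. Deuschel, T. Kumagai, Markov chain approximations to nonsymmetric diffusions with bounded coefficients, *Comm. Pure Appl. Math.* 66 (2013).
- [DoVa75] M. D. Donsker, S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time I, *Comm. Pure Appl. Math.* 28 (1975).
- [FaSt86] E. B. Fabes, D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, *Arch. Rational Mech. Anal.* 96 (1986).
- [FOT11] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
- [GHH18] A. Grigor'yan, E. Hu, J. Hu, Two-sided estimates of heat kernels of jump type Dirichlet forms, *Adv. Math.* 330 (2018).
- [HuKa07] R. Husseini, M. Kassmann, Markov chain approximations for symmetric jump processes, *Potential Anal.* 27 (2007).
- [JKLS12] N. Jacob, V. Knopova, S. Landwehr, R. L. Schilling, A geometric interpretation of the transition density of a symmetric Lévy process, *Sci. China Math.* 55 (2012).
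- [Kan23] J. Kang, Heat kernel estimates for symmetric jump processes with anisotropic jumping kernels, *Proc. Amer. Math. Soc.* 151 (2023).
- [KKK22] M. Kassmann, K.-Y. Kim, T. Kumagai, Heat kernel bounds for nonlocal operators with singular kernels, *J. Math. Pures Appl.* 164 (2022).
- [KiWa22] K.-Y. Kim, L. Wang, Heat kernel bounds for a large class of Markov process with singular jump, *Stochastic Process. Appl.* 145 (2022).
- [Mat06] P. Mathieu, Carne–Varopoulos bounds for centered random walks, *Ann. Probab.* 34 (2006).
- [MSS18] A. Mimica, N. Sandrić, R. L. Schilling, Markov chain approximation of pure jump processes, *Acta Appl. Math.* 158 (2018).
- [Nas58] J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958).
- [Pri17] T. M. Price, An inequality for the heat kernel on an Abelian Cayley graph, *Electron. Commun. Probab.* 22 (2017).
- [ReSt17] O. Regev, N. Stephens-Davidowitz, An inequality for Gaussians on lattices, *SIAM J. Discrete Math.* 31 (2017).
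- [StZh97] D. W. Stroock, W. Zheng, Markov chain approximations to symmetric diffusions, *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997).
- [Wat07] T. Watanabe, Asymptotic estimates of multi-dimensional stable densities and their applications, *Trans. Amer. Math. Soc.* 359 (2007).
- [Wei22] M. Weidner, Markov chain approximations for nonsymmetric processes, arXiv:2205.00845.
- [Xu13] F. Xu, A class of singular symmetric Markov processes, *Potential Anal.* 38 (2013).
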